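\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\Y}{{\mathbf Y}}
\newcommand{\Coef}{{\mathcal R}}
\newcommand{\Par}{{\mathcal X}}
\newcommand{\Cone}{{\mathcal C}}

\newenvironment{proofof}{\par\noindent{\bf Proof of }}{\qed\par\bigskip}

\begin{document}

\title[Asymptotic cones of integral linear groups]
{An integral linear group with continuum many asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

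\begin{abstract}
Let $G$ be a finitely generated group. It is known that the asymptotic cone of $G$ may depend on the ultrafilter used to define it. This happens for uniform lattices in simple Lie groups of higher rank, but only if the Continuum Hypothesis fails. We construct, without any set theoretic hypothesis, a finitely generated subgroup of $\SL_N(\Z)$ with continuum many pairwise non-homeomorphic asymptotic cones. Under the Continuum Hypothesis no finitely generated group has more. The group is generated by a free group and one reflection. We first show that the conjugates of the reflection that commute with it can be prescribed by the zeros of a matrix coefficient. We then choose the coefficient so that the topology of the cones records the divisors of a sequence of integers.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group with a word metric $\dist$, let $\omega$ be a non-principal ultrafilter on the positive integers and let $(d_k)$ be a sequence tending to infinity. The space $\Con^\omega(G,(d_k))$ consists of the sequences $(g_k)$ in $G$ with $\dist(1,g_k)=O(d_k)$. The distance between $(g_k)$ and $(h_k)$ is $\lim_\omega \dist(g_k,h_k)/d_k$, and sequences at distance zero are identified. The spaces obtained for $d_k=k$ are the \emph{asymptotic cones} of $G$ \cite{DW84,Gromov93}. If $(d_k)$ is a strictly increasing sequence of integers then $\Con^\omega(G,(d_k))$ is one of them, namely the one given by the image of $\omega$ under $k\mapsto d_k$. Up to homeomorphism, the cones do not change if we change the generating set or pass to a subgroup of finite index.

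Nilpotent groups \cite{Pansu83} and hyperbolic groups \cite{DP01} have only one asymptotic cone, and Gromov \cite{Gromov93} asked whether a group can have two that are not homeomorphic. Thomas and Velickovic \cite{TV00} gave the first example. Dru\c{t}u and Sapir \cite{DS05} constructed a finitely generated group with continuum many cones. Olshanskii and Sapir \cite{OS07} found a finitely presented group with two cones, and Osin and Ould Houcine \cite{OO13} found one with infinitely many. These groups are built by inserting prescribed relations at widely separated scales, a procedure which does not provide faithful linear representations.

For linear groups the picture is different. Kramer, Shelah, Tent and Thomas \cite{KSTT05} proved that a uniform lattice in an absolutely simple Lie group of real rank at least two has $2^{2^{\aleph_0}}$ non-homeomorphic cones if the Continuum Hypothesis fails, but only one if it holds. They also proved that, under the Continuum Hypothesis, no finitely generated group has more than $2^{\aleph_0}$ cones. So $2^{\aleph_0}$ is the largest lower bound that one can hope to prove from the usual axioms. In this paper we consider the strongest form of Gromov's question that this leaves for linear groups.

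\begin{question}\label{MainQuestion}
Can one prove in ZFC that some finitely generated linear group has continuum many non-homeomorphic asymptotic cones?
\end{question}

As far as we know, this is not settled in the literature even with ``infinitely many'' in place of ``continuum many''. We answer it with a group of integer matrices.

\begin{theorem}\label{Main}
There are a positive integer $N$ and a finitely generated torsion-free subgroup of $\SL_N(\Z)$ which has continuum many pairwise non-homeomorphic asymptotic cones.
\end{theorem}

To explain how the cones are distinguished we need some terminology. We say that a subset $C$ of a topological space is \emph{cyclic} if it has more than one point and any two distinct points of $C$ lie on a simple closed curve contained in $C$. A \emph{cyclic element} is a maximal cyclic subset. For a cardinal $q\ge 2$, the \emph{ladder} $L_q$ is the graph formed by two copies of the $q$-regular tree together with one edge joining each vertex to its copy. We give it the path metric with edges of length $1$. Let $\sigma(j)$ denote the sum of the positive divisors of $j$. Theorem~\ref{Main} will be deduced from the following more precise result.

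\begin{theorem}\label{Cones}
There are a finitely generated subgroup $G$ of some $\SL_N(\Z)$ and a strictly increasing function $d$, from the odd positive integers to the positive integers, with the following property. Let $m_1<m_2<\cdots$ be odd positive integers, let $\omega$ be a non-principal ultrafilter and let $q\ge 2$ be an integer. Then $\Con^\omega(G,(d(m_k)))$ has a cyclic element homeomorphic to $L_q$ if and only if, for $\omega$-almost every $k$, there is a positive divisor $j$ of $m_k$ with $q=8\sigma(j)$.
\end{theorem}

The group $G$ belongs to the following family. Let $H$ be a free group of finite rank and let $Z=Z\inv$ be a subset of $H\setminus\{1\}$. Let $\Theta_Z$ be the graph with vertex set $H$ and edges $\{h,hz\}$, for $h\in H$ and $z\in Z$. Let
$$W_Z=\GEN{s_h \ (h\in H) \mid s_h^2=(s_hs_{hz})^2=1 \ (h\in H,\ z\in Z)}$$
be its right-angled Coxeter group, and put $G_Z=W_Z\rtimes H$, where $gs_hg\inv=s_{gh}$. This is a graph-wreath product in the sense of Kropholler and Martino \cite{KM16}. It is generated by $H$ and $s_1$.

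We call a function $f:H\to\Z$ a \emph{coefficient} if $f(h)=\psi(\rho(h)v)$ for some representation $\rho:H\to\GL_r(\Z)$, some $v\in\Z^r$ and some linear form $\psi:\Z^r\to\Z$. We say that a subset of $H$ is \emph{algebraic} if it is the set of zeros of a coefficient. In Section~\ref{SectionLinear} we prove:

\begin{theorem}\label{Linear}
Let $Z=Z\inv$ be an algebraic subset of $H$. Assume that $\varepsilon(Z)\subseteq\{1,-1\}$ for some homomorphism $\varepsilon:H\to\Z$, and that $\Theta_Z$ has at least three connected components. Then $G_Z$ embeds in $\SL_N(\Z)$ for some $N$.
\end{theorem}

In this embedding $s_1$ is, up to a sign block, the identity plus an operator of rank one. The relations between $s_1$ and $H$ are then controlled by a single coefficient, and faithfulness comes from the positivity argument of Tits and Vinberg \cite{Vinberg71}. Matrix coefficients have also been used to embed free products in linear groups, by Danciger, Gu\'eritaud and Kassel \cite{DGK24} and by Tsouvalas \cite{Tsouvalas26}. There the coefficient is kept away from zero. Here it has infinitely many zeros, and they give the relations that we want.

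In Section~\ref{SectionStrategy} we choose $Z$, and in Sections~\ref{SectionBlocks} and \ref{SectionCones} we study the geometry of $G_Z$. Distinguishing cones by their maximal pieces without cut points is an idea of Dru\c{t}u and Sapir \cite{DS05}. Our projection estimate is of the kind familiar in graphical small cancellation theory \cite{ACGH19}, and our area estimate is a version of the rectangle argument used in \cite{Bowditch95}. We prove both directly. The method does not give a finitely presented example, and we make no claim about Question~\ref{MainQuestion} for finitely presented linear groups.

\section{Algebraic sets and reflections}\label{SectionLinear}

In this section we prove Theorem~\ref{Linear}. Let $\Coef$ denote the set of coefficients of $H$. Using direct sums, tensor products and duals of representations one sees that $\Coef$ is a ring, and that it is stable under precomposition with $h\mapsto h\inv$. It is also stable under precomposition with endomorphisms of $H$. Taking sums of squares and products shows that finite intersections and finite unions of algebraic sets are algebraic. The inverse of an algebraic set is algebraic too.

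For $t\in\Z$ put
$$E(t)=\operatorname{tr}\begin{pmatrix}2&1\\1&1\end{pmatrix}^t=\tau^t+\tau^{-t},\qquad \text{where } \tau=\frac{3+\sqrt5}{2}.$$
If $\varepsilon:H\to\Z$ is a homomorphism then $\varepsilon\in\Coef$ and $E\circ\varepsilon\in\Coef$.

The matrices $P=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. We fix the embedding $\theta:H\to\SL_2(\Z)$ which sends the $i$-th element of a given basis of $H$ to $P^iQP^{-i}$. We say that a map $F:H\to H$ is \emph{regular} if the entries of $\theta\circ F$ belong to $\Coef$.

\begin{lemma}\label{Regular}
Constant maps and endomorphisms are regular, and so are pointwise products and inverses of regular maps. If $x$ belongs to the basis of $H$ and $f\in\Coef$ then $h\mapsto x^{f(h)}$ is regular. The set on which two regular maps agree is algebraic.
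\end{lemma}

\begin{proof}
As $\theta(x)$ is unipotent, $\theta(x^{f(h)})=I+f(h)(\theta(x)-I)$. The rest holds because $\Coef$ is a ring, $\theta$ is injective, and inversion in $\SL_2$ is linear in the entries.
\end{proof}

We will use the following result of Tits and Vinberg, see \cite{Vinberg71} or \cite[Chapter~4]{BB05}. It is usually stated for finite graphs. The general case follows because each element of the group involves only finitely many generators.

\begin{theorem}\label{TitsVinberg}
Let $\Theta$ be a graph. Let $V$ be the real vector space with a basis $\{e_h\}$ indexed by the vertices of $\Theta$. Let $(\,,\,)$ be a symmetric bilinear form on $V$ such that $(e_h,e_h)=1$, $(e_g,e_h)=0$ if $g$ and $h$ are adjacent, and $(e_g,e_h)\le-1$ if they are distinct and not adjacent. Then the reflections $x\mapsto x-2(x,e_h)e_h$ define a faithful representation of the right-angled Coxeter group of $\Theta$.
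\end{theorem}

\begin{proofof}\textbf{Theorem~\ref{Linear}}.
Let $Z$ be the set of zeros of $f_0\in\Coef$ and put $f(h)=f_0(h)^2+f_0(h\inv)^2$. Let $f_1(h)$ be the sum of the squares of the entries of $\theta(h)-I$ and $\theta(h\inv)-I$. Then $f$ and $f_1$ are non-negative coefficients, with sets of zeros $Z$ and $\{1\}$ respectively. The coefficient
$$B=1-\varepsilon^2-2ff_1$$
satisfies $B(h)=B(h\inv)$ and $B(1)=1$. It vanishes on $Z$, and $B(h)\le-1$ for every $h\notin Z\cup\{1\}$.

Let $M$ be the free abelian group with basis $\{e_h:h\in H\}$ and with the symmetric bilinear form $(e_g,e_h)=B(g\inv h)$. By Theorem~\ref{TitsVinberg}, $W_Z$ acts faithfully on $M$, preserving the form. The action $ge_h=e_{gh}$ of $H$ also preserves the form, and it conjugates the reflection in $e_h$ to the reflection in $e_{gh}$. Thus $G_Z$ acts on $M$ and on $\overline M=M/M^\perp$, where $M^\perp$ is the radical of the form.

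Write $B(h)=\psi(\rho(h)v)$ with $\rho:H\to\GL_r(\Z)$. Since $(e_g,e_h)=\psi(\rho(g)\inv\rho(h)v)$, the kernel of the map $M\to\Z^r$ given by $e_h\mapsto\rho(h)v$ is contained in $M^\perp$. So $\overline M$ is finitely generated. It is torsion-free, and hence free abelian of finite rank.

Let $K$ be the kernel of the action of $W_Z$ on $\overline M$. Each reflection fixes $M^\perp$ pointwise. Therefore $(w-1)(w'-1)=0$ on $M$ for all $w,w'\in K$, and so $K$ is abelian. On the other hand, $W_Z$ is the free product of the Coxeter groups of the components of $\Theta_Z$. A free product of at least three non-trivial groups has no non-trivial abelian normal subgroup, so $K=1$.

Consequently $G_Z$ acts faithfully on $\overline M\oplus\Z^2$, where the action on $\Z^2$ is given by $G_Z\to H$ followed by $\theta$. Adding the determinant as one more diagonal block, we obtain an embedding in $\SL_N(\Z)$.
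\end{proofof}

\section{Strategy}\label{SectionStrategy}

We now describe the set $Z$ that will be used in the remainder of the paper. It has to meet two requirements. For the geometry, its elements should be long words with short overlaps, whose lengths fall into widely separated levels. For Theorem~\ref{Linear}, it should be algebraic. We obtain both from words of the form $ca\,ca^2\cdots ca^n$. They are far from periodic, and yet they are characterized by one equation involving an endomorphism, as in the Post correspondence problem. Some extra letters record integer parameters, on which we can impose equations. The number of solutions of these equations is what the cones will see.

Let $A=\{a,c,t_0,\dots,t_8,y_0,\dots,y_8\}$, let $A'$ be a disjoint copy of $A$, and let $H$ be the free group on $A\cup A'$. For $\x=(x_0,\dots,x_8)\in\Z^9$ put $t^\x=t_0^{x_0}\cdots t_8^{x_8}$, $y^\x=y_0^{x_0}\cdots y_8^{x_8}$ and
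$$g_i=ca^it^\x,\qquad u(\x)=y^\x g_1g_2\cdots g_n,\qquad\text{where } n=E(x_4).$$
This word is reduced as written. Let $u'(\x)$ be the same word in the alphabet $A'$. Let $\overline\x$ be obtained from $\x$ by replacing the last four coordinates by $0$.

Let $\Par$ be the set of solutions in $\Z^9$ of
\begin{equation}\label{Parameters}
\begin{gathered}
x_0=1,\qquad x_3=(2x_1+1)(2x_2+1),\qquad x_4=4E(x_3),\\
x_5^2+x_6^2+x_7^2+x_8^2=2x_1+1.
\end{gathered}
\end{equation}
We define
$$Z_0=\{u'(\overline\x)\inv u(\x):\x\in\Par\},\qquad Z=Z_0\cup Z_0\inv,$$
and we write $\Theta$, $W$ and $G$ for $\Theta_Z$, $W_Z$ and $G_Z$. The exponent sum of $y_0$ is a homomorphism $\varepsilon:H\to\Z$ which takes the value $1$ on $Z_0$.

The \emph{type} of $\x\in\Par$ is the pair $(x_1,x_2)$, which determines and is determined by $\overline\x$. Its \emph{level} is the odd positive integer $m=|x_3|$. For the types of level $m$, the number $j=2x_1+1$ runs over the positive divisors of $m$. By Jacobi's four-square theorem,
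\begin{equation}\label{Jacobi}
\text{there are exactly } 8\sigma(2x_1+1) \text{ elements of }\Par\text{ of type }(x_1,x_2).
\end{equation}
Put
$$n(m)=E(4E(m))\qquad\text{and}\qquad d(m)=n(m)^2.$$

We need a few estimates. For $t\ge1$ we have $E(t)\ge 2t+1$, $E(t+1)\ge 2E(t)$ and $\tau^t\le E(t)\le2\tau^t$. Let $\x\in\Par$ have level $m$, and write $n=n(m)$ and $\|\x\|=\sum|x_i|$. As $4E(m)\ge12$ and $n\ge 2^{4E(m)}$, we have $n\ge4096$ and
\begin{equation}\label{NormX}
\|\overline\x\|\le\|\x\|\le1+4m+4E(m)\le8E(m)\le n/150.
\end{equation}
The length of $u(\x)$ is $(n+1)\|\x\|+n+n(n+1)/2$, and similarly for $u'(\overline\x)$. Hence, if $u$ is either of these two words,
\begin{equation}\label{Length}
\frac{d(m)}2\le|u|\le d(m),\qquad\text{and}\qquad \frac{|u|}{d(m)}\to\frac12\ \text{ uniformly as } m\to\infty.
\end{equation}
Finally, if $m'<m$ are odd and positive then $E(m)\ge4E(m')$, so that
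\begin{equation}\label{Gap}
n(m)\ge\tau^{16E(m')}\ge (n(m')/2)^4.
\end{equation}

Let $\varphi$ be the automorphism of $H$ which sends $c$ to $ca$ and $c'$ to $c'a'$, and fixes the other generators. Observe that $\varphi(g_i)=g_{i+1}$.

\begin{lemma}\label{Staircase}
Let $\x\in\Z^9$ and $n\ge1$. Then $U=g_1\cdots g_n$ is the only element of $H$ satisfying $Ug_{n+1}=g_1\varphi(U)$.
\end{lemma}

\begin{proof}
It is clear that $U$ is a solution. Let $U_1$ be another one and put $\delta=U_1U\inv$. Then $\delta=g_1\varphi(\delta)g_1\inv$. Iterating, we get $\varphi^i(\delta)=P_i\inv\delta P_i$, where $P_i=g_1\cdots g_i$. The left side has length at most $(i+1)|\delta|$.

Assume that $\delta\ne1$. The infinite reduced word $g_1g_2\cdots$ is not eventually periodic, so the end of the Cayley tree that it defines is not fixed by $\delta$. Hence $|P_i\inv\delta P_i|\ge2|P_i|-C\ge i^2-C$ for some constant $C$. This is a contradiction for large $i$.
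\end{proof}

\begin{lemma}\label{Algebraic}
The set $Z$ is algebraic.
\end{lemma}

\begin{proof}
It is enough to prove that $Z_0$ is algebraic. Let $\kappa$ and $\kappa'$ be the retractions of $H$ onto $\GEN{A}$ and $\GEN{A'}$ which kill the other generators. For $h\in H$, let $\x=\x(h)$ be the vector of exponent sums of $y_0,\dots,y_8$ in $h$, and let $n=E(x_4)$. By Lemma~\ref{Staircase} and its analogue for $A'$, we have $h\in Z_0$ if and only if the following conditions hold.
\begin{enumerate}
\item $\x$ satisfies (\ref{Parameters}).
\item $h=\kappa'(h)\kappa(h)$.
\item $U=(y^\x)\inv\kappa(h)$ satisfies $U\,ca^{n+1}t^\x=ca\,t^\x\,\varphi(U)$.
\item $U'=(y'^{\,\overline\x})\inv\kappa'(h)\inv$ satisfies $U'\,c'a'^{\,n+1}t'^{\,\overline\x}=c'a'\,t'^{\,\overline\x}\,\varphi(U')$.
\end{enumerate}
As functions of $h$, the coordinates of $\x$ belong to $\Coef$, and so do $E(x_3)$ and $n$. So the first condition is algebraic. Moreover $\varphi(U)=(y^\x)\inv\varphi\kappa(h)$, and there is a similar formula for $\varphi(U')$. By Lemma~\ref{Regular}, each of the other three conditions is an equality of regular maps.
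\end{proof}

\section{Spiders and blocks}\label{SectionBlocks}

Let $T$ be the Cayley tree of $H$, and let $X$ be the Cayley graph of $G$ with respect to $A\cup A'\cup\{s_1\}$, with a single edge for each pair $\{g,gs_1\}$. We write $(w,h)$ for the vertex $wh$, where $w\in W$ and $h\in H$. Then $X$ is the union of the \emph{sheets} $\{w\}\times T$ and the \emph{switches}, a switch at $h$ being an edge from $(w,h)$ to $(ws_h,h)$. Taking second coordinates maps paths of $X$ to paths of $T$ without increasing length.

A \emph{leg} is an oriented segment $[g,gu]$ of $T$, where $g\in H$ and $u$ is $u(\x)$ or $u'(\overline\x)$ for some $\x\in\Par$. Its \emph{foot} is $gu$. The word $u$ determines a type and a level. The union of the legs with a given initial vertex $g$ and a given type is a \emph{spider}, with \emph{center} $g$. Two spiders are considered equal only if they have the same center and type, so each leg belongs to exactly one spider. A spider has exactly one leg labeled in $A'$, and we call its foot the \emph{head}. By the definition of $Z$, the edges of $\Theta$ are the pairs formed by the head of a spider and another of its feet. Each edge belongs in this way to exactly one spider, because $Z_0\cap Z_0\inv=\emptyset$ and an element of $Z_0$ determines $\x$.

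\begin{lemma}\label{Overlap}
If a leg has level $m$ then its intersection with any other leg has length at most $3n(m)$. This is less than one hundredth of its own length.
\end{lemma}

\begin{proof}
Legs labeled in different alphabets have no common edge, so we may assume that both are labeled in $A$; the case of $A'$ is the same. Suppose that the intersection contains two edges labeled $c$. As $c\inv$ does not occur in the words $u(\x)$, both legs cross the intersection in the same direction. Between two consecutive letters $c$ we read $a^it^\x$. This determines the label of the leg and the position of the subword in it, so the legs are equal.

Hence the intersection contains at most one letter $c$. By (\ref{NormX}), its length is at most $2(n(m)+\|\x\|)+1\le3n(m)$. The last assertion follows from (\ref{Length}), since $n(m)\ge4096$.
\end{proof}

If $S$ is a spider, let $p_S:T\to S$ be the nearest point projection, and let $\Theta_S$ be the graph obtained from $\Theta$ by deleting the edges that belong to $S$.

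\begin{lemma}\label{Forest}
The graph $\Theta$ is a forest with at least three components. If $S$ is a spider of level $m$ and $h$, $h'$ lie in the same component of $\Theta_S$ then $\dist(p_S(h),p_S(h'))\le12n(m)$.
\end{lemma}

\begin{proof}
Consider a non-trivial path without backtracking in $\Theta$, from $h$ to $h'$. Grouping consecutive edges that belong to the same spider, we obtain spiders $S_1,\dots,S_r$ and vertices $h=h_0,h_1,\dots,h_r=h'$. Here $S_i\ne S_{i+1}$, and $h_{i-1}$ and $h_i$ are different feet of $S_i$.

Join $h_{i-1}$ to $h_i$ in $T$ by passing through the center of $S_i$. The resulting path from $h$ to $h'$ runs along $2r$ legs, and consecutive legs are different. By Lemma~\ref{Overlap}, the geodesic $[h,h']$ is obtained by deleting at most one hundredth of each of these legs at each end. We call what remains of a leg its middle part. In particular $\dist(h,h')>2$. So $\Theta$ is a forest, and $1$, $a$ and $a^2$ lie in different components.

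Assume now that the path lies in $\Theta_S$, so that $S_i\ne S$ for every $i$. The segment $J=[h,h']\cap S$ is contained in the union of two legs of $S$. By Lemma~\ref{Overlap}, a leg of $S_i$ meets $J$ in length at most $6n(m)$, and also in at most two hundredths of its own length. Thus $J$ contains no middle part, and so it shares edges with at most two of them. Therefore $J$ has length at most $12n(m)$. This length is $\dist(p_S(h),p_S(h'))$, and if $J$ is empty then the two projections are equal.
\end{proof}

From Theorem~\ref{Linear} and Lemmas~\ref{Algebraic} and \ref{Forest} we deduce

\begin{corollary}\label{GLinear}
The group $G$ embeds in $\SL_N(\Z)$ for some $N$.
\end{corollary}

Let $S$ be a spider and let $W_S$ be the subgroup of $W$ generated by the $s_f$, for $f$ a foot of $S$. As $\Theta$ is a forest, the only edges between these feet are those of $S$. So $W_S$ is the direct product of a group of order $2$ and a free product of $q$ groups of order $2$, where $q$ is given by (\ref{Jacobi}). Its Cayley graph is the ladder $L_q$.

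A \emph{block} is a subgraph of $X$ spanned by a set of the form $w_*W_S\times S$, with $w_*\in W$. Its type and level are those of $S$. It consists of copies of $S$ joined by switches at the feet.

\begin{lemma}\label{Projection}
Let $Y$ be a block of level $m$. Then $Y$ is isometrically embedded in $X$. Moreover, there is a map $\pi$ from the vertices of $X$ to those of $Y$, equal to the identity on $Y$, with the following properties.
\begin{enumerate}
\item $\dist(\pi(x),\pi(y))\le\dist(x,y)+24n(m)+2$ for all $x$ and $y$.
\item If $\dist(x,y)<\dist(x,Y)$ then $\dist(\pi(x),\pi(y))\le24n(m)+2$.
\item If $x$ lies in a sheet that meets $Y$ then $\pi(x)$ lies in the same sheet.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying on the left by $w_*\inv$, we may assume that $w_*=1$. Let $\eta:W\to W_S$ be the retraction which kills $s_h$ whenever $h$ is not a foot of $S$. The map
$$R(w,h)=(\eta(w),p_S(h))$$
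is the identity on $Y$, and it sends each edge of $X$ to an edge or a vertex of $Y$. So it does not increase distances, and $Y$ is isometrically embedded.

Since $\Theta$ is a forest, a component $K$ of $\Theta_S$ contains at most one foot of $S$. If it contains the foot $f$, put $h_K=f$ and $D_K=\GEN{s_f}$. Otherwise, let $h_K$ be any vertex of $K$ and put $D_K=1$. The presentation of $W$ shows that it is obtained by amalgamating $W_S$ with each group $W_K=\GEN{s_h:h\in K}$ along $D_K$. Let $o$ be the vertex with stabilizer $W_S$ in the Bass--Serre tree of this splitting \cite{Serre80}. The edges at $o$ are the pairs $(w_0D_K,K)$ with $w_0\in W_S$. For $w\notin W_S$, we call the first edge of the geodesic from $o$ to $wo$ the \emph{branch} of $w$.

If $h\in K$ then $wo$ and $ws_ho$ are both adjacent to the vertex $wW_K$, which is different from $o$. This has two consequences. If neither $w$ nor $ws_h$ belongs to $W_S$ then they have the same branch. If $w\in W_S$ and $ws_h\notin W_S$ then the branch of $ws_h$ is $(wD_K,K)$.

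We say that a vertex $(w,h)$ is \emph{inner} if $w\in W_S$, and we put $\pi=R$ on the inner vertices. This gives (3). Fix a representative $w_0$ of each coset of each $D_K$ in $W_S$. If $w$ has branch $(w_0D_K,K)$, put $\pi(w,h)=(w_0,p_S(h_K))$.

Let $\gamma$ be a geodesic from $x$ to $y$. If $\gamma$ has no inner vertex then the branch is constant along $\gamma$, so $\pi(x)=\pi(y)$. Otherwise, let $x'=(w',h')$ and $y'$ be its first and last inner vertices. We claim that
\begin{equation}\label{Entry}
\dist(\pi(x),R(x'))\le12n(m)+1\qquad\text{and}\qquad\dist(\pi(y),R(y'))\le12n(m)+1.
\end{equation}
By symmetry we only prove the first inequality, and we may assume that $x\ne x'$. Then $\gamma$ reaches $x'$ through a switch at $h'$. So the branch of $x$ is $(w'D_K,K)$, where $K$ is the component of $h'$. By Lemma~\ref{Forest}, the distance from $R(x')$ to $(w',p_S(h_K))$ is at most $12n(m)$. The latter vertex is either $\pi(x)$ or is joined to $\pi(x)$ by a switch at the foot $h_K$. This proves the claim. As $\dist(R(x'),R(y'))\le\dist(x,y)$, we obtain (1).

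Assume now that $\dist(x,y)<\dist(x,Y)$. As $x'$ is inner,
$$\dist(x',y')<\dist(x,Y)-\dist(x,x')\le\dist(x',Y)\le\dist(h',S).$$
Therefore the image in $T$ of the part of $\gamma$ between $x'$ and $y'$ does not meet $S$. Along this part $p_S$ is constant and there is no switch at a foot of $S$. Hence $R(x')=R(y')$, and (2) follows from (\ref{Entry}).
\end{proof}

Let $\{h,h'\}$ be an edge of $\Theta$ belonging to a spider of level $m$, and let $w\in W$. The four copies of $[h,h']$ in the sheets indexed by $w\GEN{s_h,s_{h'}}$, together with the four switches joining their ends, form a cycle in $X$. We call it a \emph{square} of level $m$. It is contained in a block of level $m$.

By (\ref{Length}), $d(m)\le\dist(h,h')\le2d(m)$. So the square has length at most $9d(m)$. Looking at the abelianization of $W$, we see that a path from the sheet of $w$ to the \emph{opposite} sheet, that of $ws_hs_{h'}$, must use a switch at $h$ and a switch at $h'$. Thus
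\begin{equation}\label{Opposite}
\text{opposite sheets of a square of level }m\text{ are at distance at least }d(m).
\end{equation}

\begin{lemma}\label{Area}
Let $\alpha$ be a closed edge path in $X$, of length $|\alpha|$. As an integral $1$-cycle, $\alpha$ is a sum of at most $|\alpha|$ oriented squares, and $\alpha$ visits the four sheets of each of them.
\end{lemma}

\begin{proof}
Collapsing each sheet to a point turns $X$ into the Cayley graph of $W$. As the sheets are disjoint trees, this induces an isomorphism between the groups of $1$-cycles. The squares become the boundaries of the $2$-cells of the Davis complex of $W$. Since $\Theta$ has no triangles, this is a simply connected square complex in which every vertex has link $\Theta$ \cite{Davis08}.

Take a disc diagram of minimal area for the image of $\alpha$. By minimality, the link of an interior vertex would map to a closed path without backtracking in $\Theta$. This is impossible by Lemma~\ref{Forest}. So all the vertices of the diagram lie on its boundary, and hence correspond to sheets visited by $\alpha$. Moreover, each disc component of the diagram is a polygon, say with $2r$ sides, which is cut by diagonals into $r-1$ quadrilaterals. So the diagram has at most $|\alpha|$ cells.
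\end{proof}

\section{The cones}\label{SectionCones}

In this section $m_1<m_2<\cdots$ are odd positive integers and $\omega$ is a non-principal ultrafilter. We put $n_k=n(m_k)$, $d_k=d(m_k)=n_k^2$ and $\Cone=\Con^\omega(G,(d_k))$. Statements involving $k$ are meant to hold for $\omega$-almost every $k$.

Let $Y_k$ be a block of level $m_k$ with $\dist(1,Y_k)=O(d_k)$. The points of $\Cone$ represented by sequences $(x_k)$ with $x_k\in Y_k$ form a closed subset $\Y$, which we call a \emph{limit block}. As $n_k=o(d_k)$, the maps of Lemma~\ref{Projection} induce a $1$-Lipschitz retraction
$$\pi_\Y:\Cone\to\Y.$$
By part (2) of that lemma, $\pi_\Y$ is locally constant on $\Cone\setminus\Y$.

\begin{lemma}\label{Shape}
Let the spider of $Y_k$ have $q_k+1$ legs. If $\lim_\omega q_k=q$ is finite then $\Y$ is isometric to $L_q$. Otherwise $\Y$ is isometric to a ladder of infinite degree. In both cases $\Y$ is cyclic.
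\end{lemma}

\begin{proof}
Let $\widetilde Y_k$ be obtained from $Y_k$ by replacing each copy of the spider by a bouquet of its legs, meeting only at the center. By (\ref{Length}), $\widetilde Y_k$ is the graph $L_{q_k}$ with edges of length $(1+o(1))d_k$. The natural map $\widetilde Y_k\to Y_k$ is surjective and does not increase distances. By Lemma~\ref{Overlap}, it decreases distances within one bouquet by at most $6n_k$.

Between two consecutive switches, a geodesic of $Y_k$ joins two different feet, and so it travels at least $(1-o(1))d_k$. Hence a geodesic of length $O(d_k)$ visits a bounded number of sheets. Any given preimages of its ends can then be joined in $\widetilde Y_k$ by a path which is longer by only $O(n_k)$. As $Y_k$ is isometrically embedded in $X$, it follows that $\Y$ is isometric to the $\omega$-limit of the ladders $L_{q_k}$. This is the ladder on the $\omega$-limit of the $q_k$-regular trees, which proves the first two assertions.

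Given a non-trivial segment of the tree, its two copies and the two edges joining their ends form a simple closed curve in the ladder. Any two points of the ladder lie on such a curve.
\end{proof}

\begin{lemma}\label{Inside}
Let $\Y$ be a limit block and let $\gamma$ be a simple closed curve in $\Cone$. If $\pi_\Y$ is not constant on $\gamma$ then $\gamma\subseteq\Y$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\setminus\Y$ has a component $I$. Then $\pi_\Y$ is constant on $I$, and hence on its closure. If $\gamma\cap\Y$ has at most one point then this closure is $\gamma$, contrary to the hypothesis. Otherwise $I$ is an open arc with two different end points in $\Y$. Both are fixed by $\pi_\Y$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{Curves}
Every simple closed curve in $\Cone$ is contained in a limit block.
\end{lemma}

\begin{proof}
Assume that $\gamma$ is a counterexample. By Lemma~\ref{Inside}, $\pi_\Y$ is constant on $\gamma$ for every limit block $\Y$. Cut $\gamma$ into four consecutive non-degenerate arcs $\gamma^1,\dots,\gamma^4$. Choose $0<\delta<1/4$ such that $\dist(\gamma^1,\gamma^3)$ and $\dist(\gamma^2,\gamma^4)$ are at least $4\delta$. Mark finitely many points on $\gamma$, including the ends of the four arcs, so that consecutive marked points are at distance less than $\delta$.

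Represent the marked points by sequences of vertices of $X$, and join consecutive ones by geodesics. We obtain closed paths $\alpha_k=\alpha_k^1\alpha_k^2\alpha_k^3\alpha_k^4$, of length $O(d_k)$, with
\begin{equation}\label{Fat}
\dist(\alpha_k^1,\alpha_k^3)\ge\delta d_k\qquad\text{and}\qquad\dist(\alpha_k^2,\alpha_k^4)\ge\delta d_k.
\end{equation}
Every vertex of $\alpha_k$ is within $\delta d_k$ of a marked vertex. Write $\alpha_k$ as a sum of squares as in Lemma~\ref{Area}. We proceed in three steps.

\medskip
\noindent\emph{Step 1}. None of the squares has level greater than $m_k$.
\newline
\emph{Proof}. Otherwise (\ref{Opposite}) and (\ref{Gap}) give $|\alpha_k|\ge(n_k/2)^8$, whereas $|\alpha_k|=O(n_k^2)$.

\medskip
\noindent\emph{Step 2}. None of the squares has level $m_k$.
\newline
\emph{Proof}. Suppose that one does, and let $Y_k$ be the block containing it, with spider $S_k$ and projection $\pi_k$. Let $x_k$ and $y_k$ be vertices of $\alpha_k$ in opposite sheets of the square. Between them $\alpha_k$ uses a switch at a foot of $S_k$. So the second coordinate of $x_k$ is within $|\alpha_k|$ of $S_k$. As the sheet of $x_k$ meets $Y_k$, we get $\dist(x_k,Y_k)\le|\alpha_k|$. Therefore the $Y_k$ define a limit block $\Y$.

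By Lemma~\ref{Projection}(3) and (\ref{Opposite}), $\dist(\pi_k(x_k),\pi_k(y_k))\ge d_k$. Now replace $x_k$ and $y_k$ by nearest marked vertices. By Lemma~\ref{Projection}(1), we find two marked points of $\gamma$ whose images under $\pi_\Y$ are at distance at least $1-2\delta>0$. This contradicts the assumption on $\gamma$.

\medskip
\noindent\emph{Step 3}. The squares of level less than $m_k$ are too small to fill $\alpha_k$.
\newline
\emph{Proof}. By (\ref{Gap}), such a square has length at most $\ell_k=36\,n_k^{1/2}$. For $i=1,2$, consider the $1$-Lipschitz function
$$f_i(x)=\min\{\dist(x,\alpha_k^i),\delta d_k\}$$
on the vertices of $X$. For an oriented edge from $x$ to $y$ put
$$\Omega(x,y)=\tfrac12\,(f_1(x)+f_1(y))\,(f_2(y)-f_2(x)).$$
This is antisymmetric, so it extends to a homomorphism on $1$-chains.

The function $f_1$ vanishes on $\alpha_k^1$, and $f_2$ is constant on $\alpha_k^2$ and, by (\ref{Fat}), on $\alpha_k^4$. So these three paths contribute nothing to $\Omega(\alpha_k)$. On $\alpha_k^3$ we have $f_1=\delta d_k$, while $f_2$ goes from $0$ to $\delta d_k$. Hence $\Omega(\alpha_k)=\delta^2d_k^2$.

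On the other hand, the value of $\Omega$ on a cycle does not change if we subtract a constant from $f_1$. So its absolute value on a closed path of length at most $\ell_k$ is at most $\ell_k^2$. By Lemma~\ref{Area} and Steps 1 and 2,
$$\delta^2d_k^2\le|\alpha_k|\,\ell_k^2=O(d_kn_k)=o(d_k^2).$$
This contradiction completes the proof.
\end{proof}

\begin{proofof}\textbf{Theorem~\ref{Cones}}.
The group $G$ is finitely generated, and it embeds in $\SL_N(\Z)$ by Corollary~\ref{GLinear}. We claim that the cyclic elements of $\Cone$ are exactly the limit blocks.

Let $C$ be a cyclic subset that has two distinct points $x_1$ and $x_2$ in a limit block $\Y$, and let $z\in C$. For some $i$ we have $\pi_\Y(z)\ne x_i=\pi_\Y(x_i)$. By Lemma~\ref{Inside}, a simple closed curve through $z$ and $x_i$ is contained in $\Y$. Thus $C\subseteq\Y$. As limit blocks are cyclic by Lemma~\ref{Shape}, this shows that they are cyclic elements. Together with Lemma~\ref{Curves}, it also shows that every cyclic subset is contained in a limit block. This proves the claim.

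For an integer $q\ge 2$, the ladder $L_q$ is a locally finite graph whose vertices have degree $q+1\ge3$. So it is not homeomorphic to any other ladder. By Lemma~\ref{Shape}, $\Cone$ has a cyclic element homeomorphic to $L_q$ if and only if there is a limit block with $q_k=q$ for $\omega$-almost every $k$. For every type there is a block of that type containing the identity. By (\ref{Jacobi}), the possible values of $q_k$ are therefore the numbers $8\sigma(j)$, with $j$ a positive divisor of $m_k$.
\end{proofof}

\begin{proofof}\textbf{Theorem~\ref{Main}}.
Choose odd primes $p_1<p_2<\cdots$ such that $p_i>\prod_{l<i}(p_l+1)$ for every $i$. Let $j$ be a product of distinct members of this sequence. Then $\sigma(j)=\prod_{p\mid j}(p+1)$, and this equals $p_i+1$ only if $j=p_i$. Indeed, $\sigma(j)$ is too large if $j$ has a prime factor greater than $p_i$, or if $j$ is a proper multiple of $p_i$. It is too small if all the prime factors of $j$ are less than $p_i$.

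Fix a non-principal ultrafilter $\omega$. For an infinite subset $\Pi$ of $\{p_1,p_2,\dots\}$, let $m_k$ be the product of the first $k$ elements of $\Pi$, and let $\Cone_\Pi=\Con^\omega(G,(d(m_k)))$. The integers $d(m_k)$ are strictly increasing, so $\Cone_\Pi$ is an asymptotic cone of $G$. By Theorem~\ref{Cones}, it has a cyclic element homeomorphic to $L_{8(p_i+1)}$ if and only if $p_i\in\Pi$. Hence the homeomorphism type of $\Cone_\Pi$ determines $\Pi$, and there are continuum many choices of $\Pi$.

Finally, the elements of $G$ congruent to the identity modulo $3$ form a torsion-free subgroup of finite index. It is finitely generated, and its asymptotic cones are homeomorphic to those of $G$.
\end{proofof}

\end{document}
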